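# Complete Monotonicity and Tree-Width for Regular Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_M$ be the basis generating polynomial of a regular matroid $M$. Scott and Sokal showed that $f_M^{-\beta}$ is completely monotone whenever $2\beta$ is a positive integer, and asked which other exponents have this property. We prove that the answer is governed by tree-width. Every $\beta\ge(k-1)/2$ works if $M$ has tree-width $k$, while a fixed exponent outside $\frac12\mathbb Z$ works only on matroids of bounded tree-width. For graphs and the first open range $1<\beta<3/2$, Scott and Sokal asked whether $K_5$ is the only excluded minor. We show that the octahedron is another one, and we decide all 3-connected graphs except two. The proof uses the star-mesh transformation for matrices of Hertrich, Kober, and Loho, with complete monotonicity in the role of subtraction-freeness.

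## 1 Introduction

A recurring task in analysis is to show that a power series has nonnegative coefficients although no formula makes this visible. A classical example goes back to Friedrichs and Lewy. Szegő [25] proved that all Taylor coefficients of
$$\big((1-z_1)(1-z_2)+(1-z_1)(1-z_3)+(1-z_2)(1-z_3)\big)^{-\beta}$$
are nonnegative for $\beta\ge1/2$. Scott and Sokal [23] recognized the spanning tree polynomial of a triangle in this expression and placed the result in a general theory.

A smooth function $F$ on $\mathbb R^E_{>0}$ is *completely monotone* if $(-1)^m\partial_{e_1}\cdots\partial_{e_m}F\ge0$ for all $m\ge0$ and $e_1,\dots,e_m\in E$. For a matroid $M$ on $E$, let $f_M=\sum_B\prod_{e\in B}x_e$ be its basis generating polynomial, and put
$$\Lambda(M):=\{\beta>0: f_M^{-\beta}\text{ is completely monotone}\}.$$
For a graph $G$ we write $f_G$ and $\Lambda(G)$, referring to its cycle matroid. For $k\ge1$, let
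$$\Gamma_k:=\{\beta>0:\ 2\beta\in\mathbb Z\ \text{ or }\ 2\beta\ge k-1\}.$$
Scott and Sokal proved that $\Gamma_r\subseteq\Lambda(M)$ for every regular matroid of rank $r$, with equality for the complete graph $K_{r+1}$.

They posed the problem of describing the minor-closed class $\mathcal G_\beta$ of graphs with $\beta\in\Lambda(G)$, and they solved it for $\beta\le1$. The only excluded minor is $K_3$ for $0<\beta<1/2$, and it is $K_4$ for $1/2<\beta<1$. For the next range, $1<\beta<3/2$, they asked whether $K_5$ is the only excluded minor or whether there are others. They named the wheel $W_4$, the graph $K_5-e$, and $K_{3,3}$ as undecided cases [23, Section 1].

**Contribution.** Our first result replaces the rank by the tree-width.

**Theorem 1.** *If a regular matroid $M$ has tree-width at most $k$, then $\Gamma_k\subseteq\Lambda(M)$. In particular, this holds for graphs of tree-width at most $k$.*

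The second result is a converse. Together, the two show that a class of regular matroids has a common exponent outside $\frac12\mathbb Z$ if and only if it has bounded tree-width.

**Theorem 2.** *For every $d\ge2$, some planar graph $H_d$ of tree-width $d$ satisfies $\Lambda(H_d)=\Gamma_d$. Moreover, let $\beta>0$ with $2\beta\notin\mathbb Z$, and let $k=\lceil2\beta\rceil$.*

1. *The regular matroids with $\beta\in\Lambda(M)$ have bounded tree-width.*
2. *For graphs the bound is polynomial in $k$. For planar graphs it is at most $12k+19$.*
3. *No graph in $\mathcal G_\beta$ is $(k+2)$-connected.*

So the threshold $(k-1)/2$ in Theorem 1 is best possible, and it is of the right order for all planar graphs. By item 3, it is also within a factor $2+o(1)$ of the truth for almost all graphs.

The third result answers the questions about the first open range. We write $K_{2,2,2}$ for the octahedron, $V_8$ for the Wagner graph, and $\Pi_5$ for the pentagonal prism.

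**Theorem 3.** *Let $1<\beta<3/2$.*

1. *Both $K_5$ and $K_{2,2,2}$ are excluded minors of $\mathcal G_\beta$. Any further excluded minor is $V_8$ or $\Pi_5$.*
2. *A simple 3-connected graph other than $V_8$ and $\Pi_5$ belongs to $\mathcal G_\beta$ if and only if it has tree-width at most 3.*
3. *We have $\Lambda(W_4)=\Lambda(K_5-e)=\Lambda(K_{3,3})=\{1/2\}\cup[1,\infty)$.*

**Implications on power series.** Complete monotonicity of $F$ says exactly that $F(c-z)$ has nonnegative Taylor coefficients in $z$ for every $c\in\mathbb R^E_{>0}$. Hence Theorem 1 extends Szegő's result as follows.

**Corollary 4.** *Let $G$ have tree-width at most $k$, and let $\beta\in\Gamma_k$. For every $c\in\mathbb R^E_{>0}$, all Taylor coefficients of $f_G(c-z)^{-\beta}$ at $z=0$ are nonnegative.*

**Implications in probability theory.** Let $G$ be connected, with conductances $c\in\mathbb R^E_{>0}$. The Gaussian free field with $D$ components places the vertices at random points $\varphi_v\in\mathbb R^D$. The edge energies $\frac12\|\varphi_u-\varphi_v\|^2$ have the joint Laplace transform
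$$z\mapsto\big(f_G(c)/f_G(c+z)\big)^{D/2}.\tag{1}$$
This formula makes sense for real $D>0$. Our results say when it still describes a random vector.

**Corollary 5.** *If $G$ has tree-width at most $k$ and $D\ge k-1$, then (1) is the Laplace transform of a probability measure. If $D\notin\mathbb Z$ and $G$ is the $n\times n$ grid with $n\ge2\lceil D\rceil+4$, then it is not, for any choice of $c$.*

**Generalization to sixth-root-of-unity matroids.** The characterization by bounded tree-width also holds in this larger class, with threshold $k-1$ in place of $(k-1)/2$. We explain the changes in Section 7.

**Proof techniques.** Hertrich, Kober, and Loho [13] compute $f_M$ without subtraction by extending the star-mesh transformation from graphs to matrices. One step removes a row and gives an identity
$$f_A(x)=y\cdot f_{A'}(x').$$
Here $y$ is the sum of the variables in a *star*, and $x'$ contains a *mesh* of new variables $x_ix_j/y$. We use the same step to propagate a different kind of positivity.

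Substituting $x_ix_j/y$ into a completely monotone function usually destroys complete monotonicity. However, $f_{A'}^{-\beta}$ is a mixture of exponentials in which the coefficients of the mesh variables are squared Euclidean distances. For such coefficients, a Gaussian integral over the position of one extra point turns the mesh back into a star. If the star has rank $k$, this integral consumes a factor $y^{-(k-1)/2}$, and the factor $y^{-\beta}$ pays for it.

In [13], the stars come from graphic leaves of Seymour's decomposition of $M$ or its dual. We cannot dualize: the cube has $\Lambda=\Gamma_3$, while its dual, the octahedron, has $\Lambda=\Gamma_4$. On the other hand, we do not need to preserve regularity. So we work with real matrices and take the stars from leaves of a tree-decomposition.

For the converse, we send the variables to infinity in a direction with some negative entries. The limit can be a generic symmetric determinant of large size, even when the graph is planar.

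**Limitations.** We do not determine $\mathcal G_\beta$ completely. For $1<\beta<3/2$, the graphs $V_8$ and $\Pi_5$ remain undecided, and deciding them would finish this range. For larger $\beta$, a gap remains between the tree-width bounds of Theorems 1 and 2.

**Related work.** The use of the star-mesh transformation for subtraction-free computation is due to Fomin, Grigoriev, and Koshevoy [10]. The link between complete monotonicity and Gindikin's theorem, and the closure properties in Section 4, are due to Scott and Sokal [23]. Their result on series connections covers our elimination step at a vertex of degree two. For the wider setting of hyperbolic polynomials, see [15, 19].

The closest precursor of Theorem 1 is the hyper Wishart distribution of a chordal graph [8, 16]. Applied to a chordal completion of $G-v$, it yields all exponents $\beta>\operatorname{tw}(G-v)/2$. This is at most $1/2$ weaker than Theorem 1 for graphs. It would suffice for item 3 of Theorem 3, although we have not seen this observed. It gives nothing in the range $(1,3/2)$ for graphs such as the cube. Royen [22] uses a related conditioning argument for multivariate gamma distributions.

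The directions used for the converse are the *super stable* stresses of rigidity theory [7]. The three examples in Section 6 are adapted from Belk and Connelly [4], Colin de Verdière [6], and Alfakih [1]. To our knowledge, their role as obstructions to complete monotonicity is new. The graphs without $K_5$ and $K_{2,2,2}$ minors are exactly those whose Euclidean edge lengths can always be realized in $\mathbb R^3$. In that theorem, too, $V_8$ and $\Pi_5$ are the hard cases [3, 4].

## 2 Preliminaries

We collect the definitions and known results used in the proofs.

### 2.1 Completely monotone functions

All measures in this paper are positive Borel measures.

**Lemma 6.**

1. *The functions $e^{-t^\top x}$ with $t\ge0$, and $(\sum_{e\in N}x_e)^{-\gamma}$ with $\gamma\ge0$ and $N\neq\emptyset$, are completely monotone.*
2. *Complete monotonicity is preserved by taking products, by fixing variables, and by scaling variables with positive factors.*
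3. *A smooth function is completely monotone if it is a pointwise limit of completely monotone functions, or an integral of such functions against a measure.*

*Proof.* Items 1 and 2 follow by differentiation. For item 3, let $\nabla_{e,h}F(x)=F(x)-F(x+h\mathbf 1_e)$ for $h>0$. A smooth $F$ is completely monotone if and only if all iterated differences $\nabla_{e_1,h_1}\cdots\nabla_{e_m,h_m}F$ are nonnegative. One direction follows by integration, and the other by letting the $h_i$ tend to zero. These linear inequalities pass to limits and integrals. ∎

**Theorem 7** (Bernstein–Hausdorff–Widder–Choquet, see [23, Section 2]). *A function $F$ on $\mathbb R^E_{>0}$ is completely monotone if and only if $F(x)=\int e^{-t^\top x}\,d\mu(t)$ for a measure $\mu$ on $\mathbb R^E_{\ge0}$.*

**Theorem 8** (Gindikin [12], see [9, Chapter VII]). *Let $\beta>0$. There is a measure $\nu$ on the positive semidefinite real $d\times d$ matrices with*
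$$\det(S)^{-\beta}=\int e^{-\operatorname{tr}(SY)}\,d\nu(Y)\quad\text{for all }S\succ0$$
*if and only if $\beta\in\Gamma_d$.*

### 2.2 Matroid basics

We follow [20] for matroid terminology.

**Matrices.** Throughout, $A\in\mathbb R^{r\times E}$ has full row rank $r\ge0$ and columns $a_e$. Zero columns and parallel columns are allowed. We put
$$L_A(x)=\sum_{e\in E}x_e\,a_ea_e^\top,\qquad f_A(x)=\det L_A(x),$$
with $f_A=1$ if $r=0$. This polynomial is positive on $\mathbb R^E_{>0}$, and we define $\Lambda(A)$ as for matroids.

Invertible row operations multiply $f_A$ by a positive constant. Multiplying a column by a nonzero number scales one variable. Neither operation changes $\Lambda(A)$. If $A$ is a totally unimodular representation of $M$, then $f_A=f_M$ by the Cauchy–Binet formula [18].

**Graphs.** For a connected graph we fix a root vertex and take for $A$ the signed incidence matrix without the row of the root. Vectors in $\mathbb R^r$ are then potentials $\varphi$ that vanish at the root, and
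$$\varphi^\top L_A(x)\varphi=\sum_{uv\in E}x_{uv}(\varphi_u-\varphi_v)^2.$$

**Tree-width.** Let $M$ have rank $r$. For $F\subseteq E$, put $\delta(F)=r-\operatorname{rk}(E\setminus F)$. A *tree-decomposition* of $M$ is a tree $T$ with a map $\tau\colon E\to V(T)$. The *branches* at a node $w$ are the preimages $F_1,\dots,F_m$ of the components of $T-w$. The *width* of $w$ is
$$r-\sum_{i=1}^m\delta(F_i).$$
The tree-width of $M$ is the least $k$ such that some tree-decomposition has all widths at most $k$. The tree-width of a matrix is that of its column matroid.

This notion is due to Hliněný and Whittle [14]. They show that it agrees with the usual tree-width for graphs with at least one edge that is not a loop. They also show that branch-width $b$ implies tree-width at most $\max\{2b-2,1\}$.

**Theorem 9** (grid theorems).

1. *For every planar graph $H$ and finite field $\mathbb F$, the $\mathbb F$-representable matroids without an $M(H)$-minor have bounded branch-width [11].*
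2. *A graph without a $g\times g$ grid minor has tree-width at most polynomial in $g$ [5], and at most $6g-5$ if it is planar [21].*

**Theorem 10** ([2]). *The excluded minors for tree-width at most 3 are $K_5$, $K_{2,2,2}$, $V_8$, and $\Pi_5$.*

**The star-mesh transformation.** We use the construction of [13], with arbitrary real entries. Let $\varphi$ be a nonzero linear functional on $\mathbb R^r$. Its *star* is the nonempty set $N=\{e:\varphi(a_e)\ne0\}$. After row operations and column scalings, we may assume that $\varphi$ is the last coordinate, that $a_e=(b_e,1)$ for $e\in N$, and that $a_e=(b_e,0)$ for $e\notin N$.

The *star-mesh transform* $A'$ has $r-1$ rows. Its columns are the vectors $b_e$ for $e\notin N$, and one *mesh column* $b_i-b_j$ for each pair $i<j$ in $N$.

**Lemma 11** (cf. [13]). *Let $y=\sum_{i\in N}x_i$. Put $x'_e=x_e$ for $e\notin N$ and $x'_{ij}=x_ix_j/y$ for $i<j$ in $N$. Then $f_A(x)=y\,f_{A'}(x')$. In particular, $A'$ has full row rank.*

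*Proof.* The last diagonal entry of $L_A(x)$ is $y$. Its Schur complement is
$$\sum_{e\in E}x_eb_eb_e^\top-\frac1y\Big(\sum_{i\in N}x_ib_i\Big)\Big(\sum_{i\in N}x_ib_i\Big)^{\!\top}
=\sum_{e\notin N}x_eb_eb_e^\top+\sum_{i<j}\frac{x_ix_j}{y}(b_i-b_j)(b_i-b_j)^\top.$$
The right-hand side is $L_{A'}(x')$. ∎

## 3 Decomposing matrices with small stars

The structural input for Theorem 1 is that a matrix of small tree-width can be dismantled using only stars of small rank.

**Proposition 12.** *Let $A$ have rank $r\ge1$ and tree-width at most $k$. Then there is a functional $\varphi\ne0$ whose star has rank at most $k$, and whose star-mesh transform $A'$ has tree-width at most $k$.*

We first show that a star at a single node of the tree can be eliminated without increasing any width.

**Lemma 13.** *Let $(T,\tau)$ be a tree-decomposition of $A$, and suppose that the star $N$ of $\varphi$ lies in $\tau^{-1}(v)$ for some node $v$. Assign all mesh columns to $v$, and keep the assignment of the columns outside $N$. In the resulting tree-decomposition of $A'$, no node has larger width than before.*

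*Proof.* View the columns of $A'$ as vectors in $\ker\varphi$. For $F\subseteq E$, let $W(F)$ be the space of functionals on $\mathbb R^r$ that vanish on all columns outside $F$. Then $\dim W(F)=\delta(F)$. Define $W'$ and $\delta'$ in the same way for $A'$.

Fix a node $w$ and a component $T_i$ of $T-w$. Let $F_i$ and $F_i'$ be the corresponding branches for $A$ and $A'$. We claim that restriction to $\ker\varphi$ maps $W(F_i)$ into $W'(F'_i)$.

A column of $A'$ outside $F'_i$ is either an old column outside $F_i$ or a mesh column. In the second case $v\notin T_i$. Then $N\cap F_i=\emptyset$, so the mesh column is a difference of two columns outside $F_i$. This proves the claim.

The kernel of the restriction map is spanned by $\varphi$. We have $\varphi\in W(F_i)$ only if $N\subseteq F_i$, which holds for at most one $i$. Hence
$$\sum_i\delta'(F'_i)\ge\sum_i\delta(F_i)-1.$$
The rank drops by one, so the width of $w$ does not increase. ∎

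*Proof of Proposition 12.* Among the tree-decompositions with all widths at most $k$, choose one with the fewest nodes. If it has a single node, then $r\le k$, and any $\varphi\neq0$ will do.

Otherwise, let $v$ be a leaf with neighbor $u$, and let $S=\tau^{-1}(v)$. The only branch at $v$ is $E\setminus S$. So the width of $v$ equals $\operatorname{rk}(S)$, and $\operatorname{rk}(S)\le k$.

Suppose that $\delta(S)=0$. Delete $v$ and assign $S$ to $u$. The node $u$ loses a branch that contributed nothing to its width, and all other nodes keep their branches. This contradicts the choice of the decomposition.

So $\delta(S)\ge1$, and some $\varphi\ne0$ vanishes on all columns outside $S$. Its star lies in $S$ and has rank at most $k$. Lemma 13 completes the proof. ∎

## 4 Reduction to the 3-connected case

The following two facts are from [23]. We include the short proofs.

**Proposition 14.** *If $M'$ is a minor of a matroid $M$, then $\Lambda(M)\subseteq\Lambda(M')$.*

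*Proof.* If $e$ is a loop or a coloop, set $x_e=1$. Otherwise $f_M=f_{M\setminus e}+x_ef_{M/e}$, and therefore
$$f_{M\setminus e}^{-\beta}=\lim_{s\to0}f_M^{-\beta}\big|_{x_e=s},\qquad f_{M/e}^{-\beta}=\lim_{s\to\infty}s^\beta f_M^{-\beta}\big|_{x_e=s}.$$
Now apply Lemma 6. ∎

**Proposition 15.** *If $M$ is a 1-sum or a 2-sum of $M_1$ and $M_2$, then $\Lambda(M_1)\cap\Lambda(M_2)\subseteq\Lambda(M)$.*

*Proof.* For a 1-sum we have $f_M=f_{M_1}f_{M_2}$, so the claim is immediate.

For a 2-sum at the element $g$, write $f_{M_2}=p+x_gq$. Then $f_M=q\cdot f_{M_1}|_{x_g=p/q}$, as in [13, Section 4]. Let $\beta\in\Lambda(M_1)\cap\Lambda(M_2)$ and $s>0$. Apply $(-\partial_g)^m$ to $f_{M_2}^{-\beta}$ and set $x_g=m/s$. Up to a positive constant, the result is
$$q^{-\beta}\Big(1+\frac{sp}{mq}\Big)^{-\beta-m}.$$
Letting $m\to\infty$ shows that $q^{-\beta}e^{-sp/q}$ is completely monotone. Another limit gives the same for $s=0$.

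Let $\mu$ represent $f_{M_1}^{-\beta}$ as in Theorem 7. Then
$$f_M^{-\beta}=\int\exp\Big(-\sum_{e\in E(M_1)\setminus\{g\}}t_ex_e\Big)\,q^{-\beta}e^{-t_gp/q}\,d\mu(t),$$
which is completely monotone by Lemma 6. ∎

## 5 Handling large exponents

### 5.1 Proof of the tree-width bound

Theorem 1 follows from one statement about a single elimination step.

**Proposition 16.** *Let $A'$ be the star-mesh transform of $A$ at a star of rank $\ell$. If $\beta\in\Lambda(A')$ and $\beta\ge(\ell-1)/2$, then $\beta\in\Lambda(A)$.*

*Proof of Theorem 1.* We show that $\Gamma_k\subseteq\Lambda(A)$ for every real matrix $A$ of tree-width at most $k$. The Gaussian integral
$$f_A(x)^{-1/2}=\pi^{-r/2}\int_{\mathbb R^r}\exp\Big(-\sum_ex_e(a_e^\top u)^2\Big)\,du$$
shows that $1/2\in\Lambda(A)$. Taking powers gives all $\beta$ with $2\beta\in\mathbb Z_{>0}$.

For $\beta\ge(k-1)/2$ we use induction on $r$. The case $r=0$ is trivial. If $r\ge1$, Proposition 12 provides a star of rank at most $k$ whose transform $A'$ has tree-width at most $k$. By induction $\beta\in\Lambda(A')$, and Proposition 16 gives $\beta\in\Lambda(A)$. ∎

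### 5.2 The support of the representing measure

To prove Proposition 16, we need to know where the measure from Theorem 7 lives. Define the convex cones
$$K(A)=\{x\in\mathbb R^E:L_A(x)\succ0\},\qquad C(A)=\{(a_e^\top Ya_e)_{e\in E}:Y\succeq0\}.$$
Then $K(A)\supseteq\mathbb R^E_{>0}$ and $C(A)\subseteq\mathbb R^E_{\ge0}$. The first assertion of the next lemma is the classical Landau–Pringsheim argument, which is also used in [23].

**Lemma 17.** *Let $\beta>0$, and let $\mu$ be a measure on $\mathbb R^E$ such that*
$$f_A(x)^{-\beta}=\int e^{-t^\top x}\,d\mu(t)\tag{2}$$
*on a nonempty open set $U\subseteq K(A)$. Then (2) holds on all of $K(A)$, and $\mu$ is concentrated on $C(A)$.*

*Proof.* Fix $x^0\in U$ and $x^1\in K(A)$. The function
$$h(s)=f_A\big((1-s)x^0+sx^1\big)^{-\beta}$$
is real analytic on a neighborhood of $[0,1]$. Let $\nu$ be the image of the finite measure $e^{-t^\top x^0}d\mu(t)$ under the map $t\mapsto t^\top(x^0-x^1)$. Put
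$$g_+(s)=\int_{\xi\ge0}e^{s\xi}\,d\nu(\xi),\qquad g_-(s)=\int_{\xi<0}e^{s\xi}\,d\nu(\xi).$$
By assumption, $h=g_++g_-$ near $s=0$.

The function $g_-$ is analytic for $\operatorname{Re}s>0$. By monotone convergence, $g_+$ is given for $s\ge0$ by a power series with nonnegative coefficients. Let $R>0$ be its radius of convergence. The identity theorem gives $h=g_++g_-$ on $(0,\min\{R,1\})$.

If $R\le1$, then $h-g_-$ continues $g_+$ analytically to a neighborhood of $R$. This contradicts Pringsheim's theorem, by which $R$ is a singular point of such a series. So $R>1$ and $h(1)=g_+(1)+g_-(1)$. This is (2) at $x^1$.

Next, let $\omega\in\mathbb R^E$ satisfy $L_A(\omega)\succeq0$. For all $s\ge0$,
$$\int e^{-t^\top x^0}e^{-s\,t^\top\omega}\,d\mu(t)=f_A(x^0+s\omega)^{-\beta}\le f_A(x^0)^{-\beta}.$$
Letting $s\to\infty$ shows that the open half-space $\{t:t^\top\omega<0\}$ has measure zero.

The cone $C(A)$ is closed, because $\sum_ea_e^\top Ya_e=\operatorname{tr}(AA^\top Y)$ bounds the norm of $Y\succeq0$ up to a constant factor. Its dual cone is $\{\omega:L_A(\omega)\succeq0\}$. Hence the half-spaces above cover the complement of $C(A)$. They are open, so countably many of them suffice. ∎

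### 5.3 A star-mesh transformation in fractional dimension

We now reverse the transformation one exponential at a time.

**Lemma 18.** *Let $p_i\in\mathbb R^m$ for $i\in N$, let $y=\sum_{i\in N}x_i$, and let $\beta\ge m/2$. Then the function*
$$y^{-\beta}\exp\Big(-\sum_{i<j}\|p_i-p_j\|^2\,\frac{x_ix_j}{y}\Big)$$
*is completely monotone.*

*Proof.* The case $m=0$ is trivial. Let $m\ge1$ and put $\bar p=\sum_ix_ip_i/y$. For every $u\in\mathbb R^m$,
$$\sum_ix_i\|u-p_i\|^2=y\,\|u-\bar p\|^2+\sum_{i<j}\frac{x_ix_j}{y}\|p_i-p_j\|^2.$$
Integrating over $u$, we see that the function in the statement equals
$$y^{-(\beta-m/2)}\cdot\pi^{-m/2}\int_{\mathbb R^m}\exp\Big(-\sum_ix_i\|u-p_i\|^2\Big)\,du.$$
Both factors are completely monotone by Lemma 6. ∎

*Proof of Proposition 16.* Let $\mu$ represent $f_{A'}^{-\beta}$ as in Theorem 7. By Lemma 11,
$$f_A(x)^{-\beta}=\int\exp\Big(-\sum_{e\notin N}t_ex_e\Big)\cdot y^{-\beta}\exp\Big(-\sum_{i<j}t_{ij}\frac{x_ix_j}{y}\Big)\,d\mu(t).\tag{3}$$
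By Lemma 17, we may restrict the integral to $t\in C(A')$.

For each such $t$ there is a matrix $Y\succeq0$ with
$$t_{ij}=\|Y^{1/2}b_i-Y^{1/2}b_j\|^2\quad\text{for all }i<j\text{ in }N.$$
The vectors $(b_i,1)$ with $i\in N$ have rank $\ell$. So the points $Y^{1/2}b_i$ lie in an affine subspace of dimension at most $\ell-1$, and we can place them isometrically in $\mathbb R^{\ell-1}$.

By Lemma 18, the integrand in (3) is completely monotone in $x$. By Lemma 6, so is the integral. ∎

## 6 Handling small exponents

### 6.1 Stresses as obstructions

A *stress of dimension $d$* for $A$ is a vector $\omega\in\mathbb R^E$ such that $L_A(\omega)$ is positive semidefinite and has a kernel $Z$ of dimension $d\ge1$. We call the stress *full* if the forms $\varphi\mapsto(a_e^\top\varphi)^2$, restricted to $Z$, span all quadratic forms on $Z$.

**Proposition 19.** *If $A$ has a full stress of dimension $d$, then $\Lambda(A)\subseteq\Gamma_d$.*

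*Proof.* After row operations we may assume that $L_A(\omega)=\operatorname{diag}(0_d,I_{r-d})$. Let $B$ consist of the first $d$ rows of $A$, with columns $b_e$. Then
$$\lim_{s\to\infty}s^{-(r-d)}f_A(x+s\omega)=f_B(x).$$

Let $\beta\in\Lambda(A)$, with representing measure $\mu$. For $x>0$ and $s\ge0$ we have $x+s\omega\in K(A)$. Hence Lemma 17 gives
$$f_A(x+s\omega)^{-\beta}=\int e^{-t^\top x}\,e^{-s\,t^\top\omega}\,d\mu(t).$$
This function is completely monotone in $x$. Passing to the limit, we get $\beta\in\Lambda(B)$.

By Theorem 7 and Lemma 17, the function $f_B^{-\beta}$ is, on all of $K(B)$, the Laplace transform of a measure on $C(B)$. Since $\omega$ is full, the matrices $b_eb_e^\top$ span all symmetric $d\times d$ matrices. So $L_B$ maps $K(B)$ onto the positive definite cone, and the map $Y\mapsto t=(b_e^\top Yb_e)_e$ is injective.

Pull the measure back along this map. As $t^\top x=\operatorname{tr}(L_B(x)Y)$, we obtain a measure $\nu$ as in Theorem 8. Hence $\beta\in\Gamma_d$. ∎

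For $K_{d+1}$, the zero vector is a full stress of dimension $d$. This recovers the equality $\Lambda(K_{d+1})=\Gamma_d$.

### 6.2 Three families of stresses

We describe a stress of a graph by its quadratic form. The basic building block is a triangle $uvw$, for which
$$(\varphi_u+\varphi_v-2\varphi_w)^2=2(\varphi_u-\varphi_w)^2+2(\varphi_v-\varphi_w)^2-(\varphi_u-\varphi_v)^2.\tag{4}$$

**Lemma 20.** $\Lambda(K_{2,2,2})=\Gamma_4$.

*Proof.* The octahedron has tree-width 4, so Theorem 1 gives one inclusion.

Name the vertices $1,2,3,1',2',3'$, where the pairs $ii'$ are the non-edges, and let $3$ be the root. By (4), the form $(\varphi_1+\varphi_2-2\varphi_3)^2$ comes from a stress. Its kernel has coordinates $s,u_1,u_2,u_3$, with $\varphi_1=s$, $\varphi_2=-s$, and $\varphi_{i'}=u_i$. On this kernel, the edges give the forms
$$s^2,\quad u_1^2,\quad(u_1+s)^2,\quad u_2^2,\quad(u_2-s)^2,\quad(u_3\pm s)^2,\quad(u_i-u_j)^2\ \ (i<j).$$
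Their span contains all ten quadratic monomials. So the stress is full, and Proposition 19 applies with $d=4$. ∎

Let $H_d$ be the triangular grid on the vertices $(i,j)\in\mathbb Z^2_{\ge0}$ with $i+j\le d$. Its edges are those of the triangles $\{(i,j),(i+1,j),(i,j+1)\}$ with $i+j\le d-1$. This graph is planar.

**Lemma 21.** *For $d\ge2$, the graph $H_d$ has tree-width $d$, satisfies $\Lambda(H_d)=\Gamma_d$, and is a minor of the $(2d+2)\times(2d+2)$ grid.*

*Proof.* For the last claim, represent the vertex $(i,j)$ by the two adjacent grid vertices $(2i+j,j)$ and $(2i+j+1,j)$.

The corners $(0,0)$ and $(d,0)$ each have exactly two neighbors, and these neighbors are adjacent. Remove both corners and list the other vertices by increasing $j$, and then by increasing $i$. Adjacent vertices are at most $d$ positions apart in this list. Hence $H_d$ has tree-width at most $d$, and $\Gamma_d\subseteq\Lambda(H_d)$.

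Now take $(0,0)$ as the root. By (4), the form
$$\sum_{i+j\le d-1}\big(\varphi_{(i,j)}+\varphi_{(i+1,j)}-2\varphi_{(i,j+1)}\big)^2$$
comes from a stress. A potential in its kernel can be chosen freely on the vertices $(1,0),\dots,(d,0)$, and these values determine it. So the kernel has dimension $d$.

Put $g_{ij}(z)=z^i\big(\frac{1+z}2\big)^j$, and note that $g_{ij}+g_{i+1,j}=2g_{i,j+1}$. The kernel therefore consists of the potentials
$$\varphi_{(i,j)}=\lambda\Big(\frac{g_{ij}(z)-1}{z-1}\Big),$$
where $\lambda$ ranges over the linear functionals on polynomials of degree less than $d$. The edge from $(i,j)$ to $(i+1,j)$ gives the form $\lambda\mapsto\lambda(g_{ij})^2$. There are $\binom{d+1}2$ such edges, so the stress is full if these forms are linearly independent.

Suppose that $\sum c_{ij}\lambda(g_{ij})^2=0$ for all $\lambda$. Polarize this identity and insert the evaluations at two points $z$ and $w$. This gives
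$$\sum c_{ij}\,(zw)^i\Big(\frac{(1+z)(1+w)}4\Big)^j=0\quad\text{for all }z,w\in\mathbb R.$$
The polynomials $zw$ and $(1+z)(1+w)$ are algebraically independent, so all $c_{ij}$ vanish.

Proposition 19 now yields $\Lambda(H_d)\subseteq\Gamma_d$. Since $\Gamma_{d-1}\not\subseteq\Gamma_d$, Theorem 1 shows that the tree-width is exactly $d$. ∎

For the third family we use a theorem of Lovász, Saks, and Schrijver [17]. It states that a $(d+1)$-connected graph on $n$ vertices has vectors $w_v\in\mathbb R^{n-d-1}$ with two properties: distinct non-adjacent vertices receive orthogonal vectors, and any $n-d-1$ of the vectors are linearly independent.

**Lemma 22.** *If $d\ge1$ and $G$ is $(d+1)$-connected, then $\Lambda(G)\subseteq\Gamma_d$.*

*Proof.* Take vectors $w_v$ as above. Each lies in the span of the others, so there is a linear dependency in which all coefficients are nonzero. After rescaling, we may assume that $\sum_vw_v=0$. Then
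$$\Big\|\sum_v\varphi_vw_v\Big\|^2=\sum_{uv\in E}(-w_u^\top w_v)(\varphi_u-\varphi_v)^2,$$
so this form comes from a stress. Its kernel $Z$, within the potentials that vanish at the root, has dimension $d$.

Let $p_v\in Z^*$ be evaluation at $v$. Then $\sum_vp_v\otimes w_v=0$. By duality, the stress is full if every quadratic form $q$ on $Z^*$ with $q(p_u-p_v)=0$ for all edges $uv$ is zero.

Take such a form $q$. Expanding it shows that, for every vertex $u$,
$$\sum_vq(p_u-p_v)\,w_v=\sum_vq(p_v)\,w_v=:m.$$
Only non-neighbors of $u$ contribute to the left-hand side, so $m$ is orthogonal to $w_u$. This holds for every $u$, and hence $m=0$.

Each $u$ has at most $n-d-2$ non-neighbors, and their vectors are linearly independent. Thus $q(p_u-p_v)=0$ for all pairs $u,v$. The $p_v$ span $Z^*$ and include the zero vector, so $q=0$. Proposition 19 completes the proof. ∎

### 6.3 Proofs of the remaining results

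*Proof of Theorem 2.* The first statement is Lemma 21. Since $2\beta<k$ and $2\beta\notin\mathbb Z$, we have $\beta\notin\Gamma_{k+1}$.

By Proposition 14 and Lemma 21, a matroid with $\beta\in\Lambda(M)$ has no $M(H_{k+1})$-minor. Regular matroids are binary, so Theorem 9 bounds their branch-width, and hence their tree-width. This proves item 1.

A graph in $\mathcal G_\beta$ has no $(2k+4)\times(2k+4)$ grid minor, so item 2 also follows from Theorem 9. Item 3 is Lemma 22 with $d=k+1$. ∎

*Proof of Theorem 3.* The three graphs in item 3 have tree-width 3 and a $K_4$-minor. By Theorem 1 and Proposition 14, each has $\Lambda=\Gamma_3$. The same argument applies to the cube.

For the other items, note that $\beta\in\Gamma_3\setminus\Gamma_4$. So $\mathcal G_\beta$ contains all graphs of tree-width at most 3, and it contains neither $K_5$ nor $K_{2,2,2}$. By Theorem 10, both graphs are excluded minors.

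Let $G\ne V_8,\Pi_5$ be simple and 3-connected, with tree-width at least 4. To prove item 2, we show that $G$ has a $K_5$-minor or a $K_{2,2,2}$-minor, as in [4]. By Theorem 10, we may assume that $G$ has a proper minor $H\in\{V_8,\Pi_5\}$.

Since $H$ is 3-connected and not a wheel, Seymour's splitter theorem [24] applies. It gives a simple 3-connected minor $H^+$ of $G$ from which $H$ arises by deleting or contracting one edge. Contraction is impossible: $H$ is cubic, so $H^+$ would have average degree below 3. Hence $H^+$ is $H$ with one new edge.

Write $V_8$ on $\mathbb Z_8$, with $i$ adjacent to $i\pm1$ and $i+4$. Write $\Pi_5$ as two cycles $u_0\dots u_4$ and $v_0\dots v_4$ joined by the edges $u_iv_i$. Up to symmetry, there are five cases.

| $H$ | new edge | edges to contract | simplified result |
|---|---|---|---|
| $V_8$ | $02$ | $15,\ 34,\ 67$ | $K_5$ |
| $V_8$ | $03$ | $12,\ 45,\ 67$ | $K_5$ |
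| $\Pi_5$ | $u_0u_2$ | $u_1v_1,\ u_3u_4,\ v_2v_3,\ v_4v_0$ | $K_{2,2,2}$ |
| $\Pi_5$ | $u_0v_1$ | $u_1u_2,\ u_3u_4,\ v_2v_3,\ v_4v_0$ | $K_{2,2,2}$ |
| $\Pi_5$ | $u_0v_2$ | $u_1u_2,\ v_0v_1,\ u_3u_4,\ u_3v_3,\ v_3v_4$ | $K_5$ |

This proves item 2.

Finally, let $G$ be any excluded minor of $\mathcal G_\beta$. It has tree-width at least 4. A matroid that is not 3-connected is a 1-sum or a 2-sum of two matroids isomorphic to proper minors of it [20]. So $G$ is simple and 3-connected by Proposition 15. By the argument for item 2 and minimality, $G$ is one of $K_5$, $K_{2,2,2}$, $V_8$, and $\Pi_5$. ∎

*Proof of Corollary 5.* If $D/2\in\Lambda(G)$, with representing measure $\mu$, then (1) is the Laplace transform of the probability measure $f_G(c)^{D/2}e^{-t^\top c}\,d\mu(t)$.

Conversely, a probability measure with Laplace transform (1) yields a representation (2) with $\beta=D/2$ on the open set $c+\mathbb R^E_{>0}$. By Lemma 17 and Theorem 7, this implies $D/2\in\Lambda(G)$.

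The two claims now follow from Theorem 1, and from Proposition 14 together with Lemma 21 for $d=\lceil D\rceil+1$. ∎

## 7 Generalization to sixth-root-of-unity matroids

A *sixth-root-of-unity matroid* is one represented by a complex matrix $A$ whose nonzero subdeterminants are all sixth roots of unity. This class contains the regular matroids, and its members are representable over $\mathbb F_3$ [26]. By the Cauchy–Binet formula, $f_M=\det\big(\sum_ex_ea_ea_e^*\big)$.

**Corollary 23.** *Let $M$ be a sixth-root-of-unity matroid of tree-width at most $k$. Then $\Lambda(M)$ contains every positive $\beta\ge k-1$. A class of such matroids has a common exponent outside $\frac12\mathbb Z$ if and only if it has bounded tree-width.*

*Proof.* Section 3 is linear algebra that works over any field. Lemmas 11 and 17 hold with the same proofs if we replace transposes by conjugate transposes and symmetric matrices by Hermitian ones.

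In the proof of Proposition 16, the points $Y^{1/2}b_i$ now lie in a complex affine subspace of dimension at most $\ell-1$. So we apply Lemma 18 with $m=2\ell-2$, which requires $\beta\ge\ell-1$. The induction in the proof of Theorem 1 then gives the first claim, and with it one direction of the second.

The other direction follows as in item 1 of Theorem 2, with $\mathbb F_3$ in place of $\mathbb F_2$. ∎
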